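# Uniformization of complete Chern-flat manifolds by one Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wu and Yang proved that the universal cover of a complete Chern-flat Hermitian manifold is elliptic, and that it is biholomorphic to a complex Lie group if the torsion has polynomial growth. They split off one line at a time and rebuild the hypotheses on a hypersurface at each step. We obtain the biholomorphism in one step, from a Taylor expansion at a single point. The same expansion yields their dimension estimates and rigidity theorems. A short supplement extends the uniformization theorem to torsion of subexponential growth.

## 1. Introduction

Let $(M,g)$ be a connected complete Hermitian manifold of complex dimension $n$ whose Chern connection is flat, and let $T$ be its torsion. Fix $p\in M$ and put $r=\operatorname{dist}(p,\cdot)$. For real $d\ge0$, let $\mathcal O_d(M)$ be the space of holomorphic functions with $|f|\le C(1+r)^d$ for some $C$.

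A complex manifold $Z$ is *elliptic* [G] if it has a dominating spray. This is a holomorphic map $s:E\to Z$ from a holomorphic vector bundle over $Z$ such that, for every $x$, $s(0_x)=x$ and $s|_{E_x}$ is a submersion at $0_x$.

Our aim is a simpler proof of the main theorem of Li, Wu and Yang.

**Theorem A** ([LWY, Theorem 1.2]). *The universal cover $\widetilde M$ is elliptic and has no nonconstant bounded plurisubharmonic function. If $|T|\le C(1+r)^\delta$ for some $C>0$ and $\delta\ge0$, then $\widetilde M$ is biholomorphic to $\mathbb C^l\times G$, where $0\le l\le n$ and $G$ is a simply connected complex Lie group. In particular, $\widetilde M$ is then Stein.*

The same argument gives the other three principal theorems of that paper. They make no assumption on the growth of $T$.

**Theorem B** ([LWY, Theorem 1.3]). *Let $k=\lfloor d\rfloor$, and let $\rho$ be the maximum over $q\in M$ of $\dim\operatorname{span}\{T(v,w):v,w\in T^{1,0}_qM\}$. Then*
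$$\dim\mathcal O_d(M)\le\binom{n+k}{n}.$$
*Equality holds for some $d\ge1$ if and only if $M$ is holomorphically isometric to $\mathbb C^n$. Moreover, for $d\ge1$,*
$$\dim\mathcal O_d(M)\le\binom{n+k-1}{n}+\binom{n-\rho+k-1}{k}.$$

**Theorem C** ([LWY, Theorems 1.5 and 1.6]). *Suppose that $n$ holomorphic functions of polynomial growth form local coordinates at $p$. Then there is a biholomorphism $\Psi:\mathbb C^n\to M$ with $\Psi(0)=p$ that pulls back every holomorphic function of polynomial growth to a polynomial. The metric $g$ is balanced. If $n=2$, then $M$ is holomorphically isometric to $\mathbb C^2$.*

### Previous work

Boothby [B] showed that $\widetilde M$ is a complex Lie group when $M$ is compact. Miao, Wu and Yang [MWY] extended this to torsion of sublinear growth, and determined the holomorphic functions of polynomial growth on simply connected complex Lie groups.

The only full proofs of Theorems A–C that I know are those of [LWY].

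- Theorem A is proved by induction on dimension. A Cauchy estimate is iterated to extract from the torsion a function $u$ of linear growth. A splitting lemma gives $\widetilde M\cong\mathbb C\times\{u=0\}$. The hypersurface is shown to be complete and Chern-flat, with torsion of polynomial growth, and the process restarts.
- Theorem B has a separate proof, through an integrality result for growth orders and two lemmas on jets.
- Theorem C takes two more inductions on dimension, a nilpotency result for the Lie algebra generated by the parallel fields, and two computations in that algebra.

### What is new

We determine the functions first and read off the geometry from them. One inequality for Taylor coefficients, (4) below, shows that the holomorphic functions of polynomial growth on $\widetilde M$ form a polynomial ring $\mathbb C[z_1,\dots,z_l]$. This holds for arbitrary torsion and appears to be new in this generality.

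The parallel flows permute the fibres of $z=(z_1,\dots,z_l)$, so $\widetilde M\cong\mathbb C^l\times z^{-1}(0)$. Torsion of polynomial growth is a polynomial in $z$. It is therefore constant on $z^{-1}(0)$, and this fibre is the group $G$.

There is no induction on dimension and no search for functions of linear growth. We never examine the induced metric, connection or distance of a submanifold. Growth enters only through the classical Liouville theorem. Theorem B becomes a count of the monomials allowed by (4), and Theorem C is the case $l=n$.

Section 6, which the other proofs do not use, proves a new extension: subexponential growth of $T$ suffices in Theorem A.

### Inputs and credit

No result of [LWY] or [MWY] is used in the proofs. Theorem A needs two classical facts about Lie groups, on which the original proof also rests.

**(F1)** *Let $N$ be a connected, simply connected complex manifold. Let $\mathfrak g$ be a complex Lie algebra of complete holomorphic vector fields such that evaluation $\mathfrak g\to T^{1,0}_yN$ is bijective for every $y$. Then $N$ is biholomorphic to a simply connected complex Lie group.*

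Indeed, $\mathfrak g$ integrates to a group action [P, Chapter IV]. The orbits are open and the stabilizers are discrete, so an orbit map is a holomorphic covering of $N$.

**(F2)** *Every simply connected complex Lie group is Stein* [MM].

The idea of studying growth along parallel flows is due to [LWY], and sprays built from flows go back to [G]. Our ordered product of flows is modelled on the Chevalley–Rosenlicht parametrization of unipotent orbits [CG, §3.1] and on privileged coordinates in sub-Riemannian geometry [J, Appendix B]. For polynomials defined by iterated derivatives, compare [AL]. We use no theorem from these last three sources.

## 2. Flows and degrees

The covering $\widetilde M\to M$ does not increase distances, so all growth bounds lift to $\widetilde M$. **In Sections 2–4 we therefore assume that $M$ is simply connected.**

Let $V$ be the space of parallel $(1,0)$ vector fields. By flatness, evaluation $V\to T_x^{1,0}M$ is bijective for every $x$. The Chern connection is metric and has $(0,1)$-part $\bar\partial$. Hence the fields in $V$ are holomorphic and have constant inner products. Also
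$$T(X,Y)=-[X,Y]\qquad(X,Y\in V).$$

For $X\in V$, the real field $X+\overline X$ has constant length, which we denote by $|X|$. It is complete because $g$ is complete. Let $e^X$ be its time-one map. Then $e^Xx$ is holomorphic in $(X,x)$, the maps $e^{tX}$ with $t\in\mathbb C$ form the complex flow of $X$, and
$$\operatorname{dist}(x,e^{tX}x)\le |t|\,|X|.\tag{1}$$

For holomorphic $f$ and $Y_1,\dots,Y_k\in V$, differentiating in $t_1$, then in $t_2$, and so on, gives the everywhere convergent Taylor expansion
$$f\bigl(e^{t_1Y_1}\cdots e^{t_kY_k}x\bigr)=\sum_{\alpha}\frac{t^\alpha}{\alpha!}\,\bigl(Y_k^{\alpha_k}\cdots Y_1^{\alpha_1}f\bigr)(x).\tag{2}$$

Define $\deg f$ as the supremum of the $k\ge0$ for which some derivative $Y_k\cdots Y_1f$, with $Y_i\in V$, is not identically zero. Put $\deg 0=-\infty$ and
$$A=\{f\text{ holomorphic on }M:\ \deg f<\infty\}.$$
By the Leibniz rule, $A$ is an algebra. For $f\in A$ and $X\in V$ we have
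$$\deg Xf\le\deg f-1,\qquad f\circ e^X=\sum_k \frac{X^kf}{k!}\in A,$$
the sum being finite.

**Lemma 1.** *If $f\in\mathcal O_d(M)$, then $\deg f\le d$.*

*Proof.* By (1), the entire function (2) is $O((1+|t|)^d)$. By Liouville's theorem it is a polynomial of degree at most $d$. Its coefficient of $t_1\cdots t_k$ is $(Y_k\cdots Y_1f)(x)$, which therefore vanishes for $k>d$. ∎

Conversely, if $\deg f\le k$, then $k$ integrations along minimizing geodesics give $f\in\mathcal O_k(M)$. So $A$ is exactly the ring of holomorphic functions of polynomial growth. We will not need this converse.

## 3. The product decomposition

**Proposition 2.** *There are a basis $X_1,\dots,X_n$ of $V$, an integer $0\le l\le n$, and a map $z=(z_1,\dots,z_l):M\to\mathbb C^l$ with the following properties.*

1. *$A$ is the polynomial ring $\mathbb C[z_1,\dots,z_l]$.*
2. *$N=z^{-1}(0)$ is a closed complex submanifold through $p$, and $X_{l+1},\dots,X_n$ restrict to a frame of its tangent bundle.*
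3. *The map $(s,y)\mapsto e^{s_1X_1}\cdots e^{s_lX_l}y$ is a biholomorphism $\mathbb C^l\times N\to M$.*

*Proof.* **The basis.** Choose $u_1,u_2,\ldots\in A$ in turn, taking $u_j$ of least degree subject to
$$du_j(p)\notin\operatorname{span}\{du_1(p),\dots,du_{j-1}(p)\}.$$
Stop when no choice remains, after $l\le n$ steps. Put $w_j=\deg u_j$ for $j\le l$, and $w_j=\infty$ for $l<j\le n$. Then $1\le w_1\le\dots\le w_n$.

Choose a basis of $V$ with $X_iu_j(p)=\delta_{ij}$ for $i\le n$ and $j\le l$. If $h\in A$ and $\deg h<w_i$, then by construction $dh(p)$ is a combination of the $du_j(p)$ with $j<i$. Hence
$$\deg h<w_i\quad\Longrightarrow\quad X_ih(p)=0.\tag{3}$$

**The ring.** Define $\Psi:\mathbb C^n\to M$ by
$$\Psi(t)=e^{t_1X_1}\cdots e^{t_nX_n}p .$$
For $f\in A$, formula (2) shows that $f\circ\Psi$ is a polynomial of degree at most $\deg f$.

Consider a nonconstant monomial $t^\alpha$ whose last variable is $t_i$, meaning that $i$ is the largest index with $\alpha_i>0$. By (2), its coefficient is $X_ih(p)/\alpha!$, where $h$ is a derivative of $f$ of order $|\alpha|-1$. Since $\deg h\le\deg f-|\alpha|+1$, (3) gives:
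$$\text{if }t^\alpha\text{ occurs in }f\circ\Psi\text{ and has last variable }t_i,\text{ then}\quad w_i+|\alpha|-1\le\deg f.\tag{4}$$

In particular, no variable $t_i$ with $i>l$ occurs. So we have an algebra homomorphism
$$\Psi^*:A\to\mathbb C[t_1,\dots,t_l].$$
It is injective, because $\Psi$ is a local biholomorphism at $0$ and $M$ is connected.

The linear part of $u_j\circ\Psi$ is $t_j$. By (4), the last variable $t_i$ of any higher monomial in $u_j\circ\Psi$ satisfies $w_i<w_j$, so $i<j$. Thus
$$u_j\circ\Psi=t_j+P_j(t_1,\dots,t_{j-1})$$
for some polynomial $P_j$. These triangular polynomials generate $\mathbb C[t_1,\dots,t_l]$, so $\Psi^*$ is an isomorphism. Define $z_j\in A$ by $z_j\circ\Psi=t_j$. This proves assertion 1.

**The fibres.** Every element of $A=\mathbb C[z]$ is constant on each fibre of $z$. In particular, on $N$ we have $X_iz_j=X_iz_j(p)=\delta_{ij}$. This proves assertion 2.

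The automorphism $\Phi_s=e^{s_1X_1}\cdots e^{s_lX_l}$ and its inverse preserve $A$ under composition. Hence $\Phi_s$ permutes the fibres of $z$. Since $z(\Phi_sp)=z(\Psi(s,0))=s$, it maps $N$ onto $z^{-1}(s)$. Therefore $(s,y)\mapsto\Phi_sy$ has the holomorphic inverse
$$x\longmapsto\bigl(z(x),\ \Phi_{z(x)}^{-1}x\bigr).$$
This proves assertion 3. ∎

## 4. Proof of Theorem A

The map $M\times V\to M$, $(x,X)\mapsto e^Xx$, is a dominating spray, since its derivative in $X$ at $0$ is the evaluation isomorphism. So $M$ is elliptic.

Let $\psi$ be bounded and plurisubharmonic. Then $X\mapsto\psi(e^Xx)$ is bounded and plurisubharmonic on $V\cong\mathbb C^n$, hence constant. So $\psi$ is constant near every $x$, and thus on $M$.

Now suppose that $T$ has polynomial growth. Take $M\cong\mathbb C^l\times N$ from Proposition 2, and write
$$[X_i,X_j]=-T(X_i,X_j)=\sum_k c_{ij}^kX_k .$$
The holomorphic functions $c_{ij}^k$ have polynomial growth. By Lemma 1 they lie in $A=\mathbb C[z]$, so they are constant on $N$. Hence the tangent frame $X_{l+1},\dots,X_n$ of $N$ spans a Lie algebra of vector fields on $N$.

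These fields are complete because $N$ is closed. Also $N$ is connected and simply connected, being a factor of $M$. By (F1), $N$ is biholomorphic to a simply connected complex Lie group $G$. By (F2), $M\cong\mathbb C^l\times G$ is Stein. ∎

## 5. Proofs of Theorems B and C

Here $M$ need not be simply connected. We apply Section 3 to $\widetilde M$, based at a lift of $p$, and regard functions on $M$ as functions on $\widetilde M$. If $l=n$, then $N$ is a point and $\Psi:\mathbb C^n\to\widetilde M$ is a biholomorphism with inverse $z$.

We use the standard fact that a complete, simply connected, flat Kähler manifold is holomorphically isometric to $\mathbb C^n$.

### Proof of Theorem B

By Lemma 1, $\Psi^*$ embeds $\mathcal O_d(M)$ in the space of polynomials of degree at most $k$ in $t_1,\dots,t_n$. This is the first bound.

Let $k\ge1$, and let $m$ be the number of indices with $w_j=1$. For $j\le m$ and $X\in V$, the function $Xu_j$ is constant. So $du_1,\dots,du_m$ are independent at every point, and they annihilate $T(X,Y)=-[X,Y]$. Hence $m\le n-\rho$.

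By (4), any monomial of degree exactly $k$ that occurs in the image of $\mathcal O_d(M)$ involves only $t_1,\dots,t_m$. There are at most $\binom{n-\rho+k-1}{k}$ such monomials. There are $\binom{n+k-1}{n}$ monomials of lower degree. This is the second bound.

Suppose that equality holds in the first bound, with $k\ge1$. Then the image contains $t_n^k$, so $m=l=n$ and $\rho=0$. Thus $T=0$, and $g$ is flat Kähler. The image also contains $t_1,\dots,t_n$, so $z_1,\dots,z_n$ descend to $M$. They separate the points of $\widetilde M$, so $M=\widetilde M$, which is Euclidean space. Conversely, on $\mathbb C^n$ the polynomials give equality. ∎

### Proof of Theorem C

The given functions $f_1,\dots,f_n$ lie in $A$ and have independent differentials at the base point. So $l=n$, and $\Psi$ identifies $\widetilde M$ with $\mathbb C^n$ and $A$ with the polynomials.

We show that $M=\widetilde M$ by the argument of [LWY]. Each point above $p$ is an isolated solution of the polynomial system $f_j=f_j(p)$, $1\le j\le n$. There are finitely many such solutions, so $\pi_1(M)$ is finite. A manifold with contractible universal cover has torsion-free fundamental group [H, Proposition 2.45]. Hence $\pi_1(M)$ is trivial.

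For balancedness we use, as does [LWY], that a polynomial without zeros is constant. Let $E_1,\dots,E_n$ be a unitary basis of $V$ with dual coframe $\varphi^1,\dots,\varphi^n$. Put
$$\Omega=\varphi^1\wedge\dots\wedge\varphi^n,\qquad \omega=\sqrt{-1}\sum_i\varphi^i\wedge\overline{\varphi^i}.$$
The polynomial $\det(E_iz_j)$ has no zeros, so $\Omega$ is a constant multiple of $dz_1\wedge\dots\wedge dz_n$.

The flow $e^{tE_i}$ has components $\sum_k t^kE_i^kz_j/k!$, which are polynomials in $(t,z)$. Its Jacobian determinant is a polynomial without zeros that equals $1$ at $t=0$, so it is identically $1$. Thus the flow preserves $\Omega$. By Cartan's formula, $\sigma_i=\iota_{E_i}\Omega$ is closed. Since $\omega^{n-1}$ is a constant multiple of $\sum_i\sigma_i\wedge\overline{\sigma_i}$, we get $d\omega^{n-1}=0$. That is, $g$ is balanced.

For $n=2$ this says that $g$ is Kähler. Since $M$ is also flat, complete and simply connected, it is holomorphically isometric to $\mathbb C^2$. ∎

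## 6. Supplement: subexponential torsion

A function has *subexponential growth* if it is $O(e^{\varepsilon r})$ for every $\varepsilon>0$.

**Theorem D.** *If $|T|$ has subexponential growth, then $\widetilde M$ is biholomorphic to a simply connected complex Lie group.*

Exponential growth cannot be allowed. By [LWY, Example 1.8], the product of $\mathbb C$ with the affine quadric surface has a complete Chern-flat metric with torsion of exponential growth. This manifold is simply connected and has no complex Lie group structure.

**Lemma 3.** *If $M$ is simply connected and has a nonconstant holomorphic function of subexponential growth, then $A\ne\mathbb C$.*

*Proof.* Take a basis $E_1,\dots,E_n$ of $V$ with $|E_i|=1$. Let $K$ be the closed unit ball about $p$. Put
$$\|f\|=\max_i\max_K|E_if|,\qquad B_\varepsilon=\{f\text{ holomorphic on }M:\ |f|\le e^{\varepsilon r}\}.$$
By (1) and Cauchy's inequality for $t\mapsto f(e^{tE_i}x)$ on the disc $|t|\le1/\varepsilon$, we have $E_iB_\varepsilon\subset3\varepsilon B_\varepsilon$.

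By Montel's theorem, some $f_\varepsilon$ maximizes $\|\cdot\|$ on $B_\varepsilon$. The maximum is positive by hypothesis. By maximality, $h_\varepsilon=f_\varepsilon/\|f_\varepsilon\|$ satisfies
$$\|h_\varepsilon\|=1,\qquad\|E_ih_\varepsilon\|\le3\varepsilon .$$
Thus each $E_ih_\varepsilon$ has oscillation $O(\varepsilon)$ on $K$. Along a sequence $\varepsilon\to0$, these functions converge uniformly on $K$ to constants $a_i$ with $\max_i|a_i|=1$.

Let $\theta$ be the holomorphic $1$-form on $M$ with $\theta(E_i)=a_i$. On $K$ it is a uniform limit of the forms $dh_\varepsilon$. So it is closed near $p$, and hence everywhere by the identity theorem. A primitive of $\theta$ has degree $1$. ∎

*Proof of Theorem D.* We may assume that $M$ is simply connected. Here we do argue by induction on dimension, as in [LWY], the case $n=0$ being trivial.

If $A=\mathbb C$, then the functions $c_{ij}^k$ are constant by Lemma 3, and (F1) applies to $M$.

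Otherwise Proposition 2 gives $M\cong\mathbb C^l\times N$ with $l\ge1$. The closed submanifold $N$ is complete and simply connected. Its holomorphic frame $X_{l+1},\dots,X_n$ has constant inner products, so $N$ is Chern-flat, and its torsion is the restriction of $T$. This torsion has subexponential growth because $\operatorname{dist}_N\ge\operatorname{dist}_M$. By induction, $N$ is biholomorphic to a simply connected complex Lie group, and hence so is $\mathbb C^l\times N$. ∎
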